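\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\operatorname{D}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\pCap}{\operatorname{Cap}_{p}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[$p$-Hyperbolicity by the divergence theorem]
{$p$-Hyperbolicity of Submanifolds\\ by the Divergence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Holopainen, Markvorsen and
Palmer for the $p$-hyperbolicity of a submanifold, $p\ge 2$, in an
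ambient space with a pole. Hessian comparison and Young's inequality
bound the divergence of an explicit $C^1$ vector field, and one
integration then shows that some compact set has positive
$p$-capacity. No nonlinear potential theory is needed. The same
integration gives their lower bound for the $p$-capacity of extrinsic
balls, with the same constant.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

In \cite{MP2} and \cite{MP3} Markvorsen and Palmer showed that a
submanifold is transient when the radial curvatures of the ambient
space and its own radial mean curvature satisfy suitable upper bounds.
Holopainen, Markvorsen and Palmer \cite{HMP} extended this to the
$p$-Laplacian for $p\ge2$, and a companion criterion for
$p$-parabolicity was obtained by Hurtado and Palmer \cite{HP}. Our
purpose is to derive the main theorem of \cite{HMP} directly from the
definition of capacity.

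For a compact subset $K$ of a Riemannian manifold $M$ put
\[
\pCap(K,M)=\inf\Bigl\{\int_M\Vert\nabla u\Vert^p\,d\mu\ \colon\
u\in C_0^\infty(M),\ u\ge1\text{ on }K\Bigr\}.
\]
One says that $M$ is \emph{$p$-hyperbolic} if this number is positive
for some $K$.

There are two proofs in \cite{HMP}, and we know of no later one. Both
solve a drifted Dirichlet problem on model annuli and transplant the
solutions to the submanifold. They then compare the $p$-Laplacian of a
radial function with the drifted Laplacian, under an auxiliary
concavity condition, and paste the resulting subsolutions to a constant
near the pole. The first proof ends with a convergence theorem for
subsolutions \cite{HKM} and the characterization of $p$-hyperbolicity
by positive supersolutions \cite{H1}. The second ends with the
existence of $p$-harmonic capacity potentials, the comparison
principle, and boundary regularity of the gradient \cite{Lieb}.

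The proof below needs none of these steps. Let $r$ be the distance from
the pole and $w$ the warping function of the model. We differentiate
the field $w(r)\nabla r$, for which Hessian comparison gives the same
lower bound in every direction. The geometric part then consists of
taking a trace, and the balance condition of \cite{HMP} appears as a
lower bound for a divergence. After multiplication by an explicit
radial factor, the divergence theorem finishes the proof. Every field
that we integrate is $C^1$ and has compact support away from the pole.

The devices we combine are known. Radial fields go back, in this
setting, at least to Carron's Hardy inequality \cite{Car}, and
$w(r)\nabla r$ is used for $L^p$ Hardy inequalities on submanifolds by
Batista, Mirandola and Vit\'orio \cite{BMV}. Our use of Young's
inequality is the Picone inequality of Allegretto and Huang \cite{AH}
in the language of vector fields; see also \cite{Mit}, the Riccati
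pairs of \cite{KKPZ}, and the eigenvalue estimates for submanifolds in
\cite{Sil}. D'Ambrosio and Dipierro \cite{DD} connect such inequalities
with $p$-hyperbolicity, and Gol'dshtein and Troyanov \cite{GT}
characterize $p$-hyperbolicity by vector fields. The radial factor is
built from the function $\Lambda$ of \cite{HMP}; see
Remark~\ref{remBarrier}. What we contribute is the shorter route to the
theorem, and none of the results just mentioned is assumed.

\subsection{Outline of the paper}
Section~\ref{secConst} fixes the hypotheses and recalls Hessian
comparison. The results are stated in Section~\ref{secMain}. The main
theorem is proved in Sections~\ref{secDiv} and~\ref{secProof}.
Section~\ref{secCap}, on which that proof does not depend, deduces the
capacity bound.

\section{Comparison constellations}\label{secConst}

Let $N^n$ be a complete Riemannian manifold with a pole $o$, so that
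$\exp_o$ is a diffeomorphism, and let $r=\dist_N(o,\cdot)$. Let $S^m$
be a connected non-compact manifold without boundary, isometrically
immersed in $N$, with second fundamental form $\alpha$ and mean
curvature vector $H=\frac1m\operatorname{trace}\alpha$. We also write
$r$ for the induced function on $S$. The symbols $\nabla$, $\D$, $\Div$
and $d\mu$ denote the gradient, connection, divergence and volume of
$S$, and $\nabla^N$ is the ambient gradient.

\subsection{Curvature restrictions}
At points of $S$ with $r>0$ define
\[
\cT=\Vert\nabla r\Vert,\qquad
\mathcal C=-\langle\nabla^Nr,H\rangle,\qquad
\mathcal B=-\langle\nabla^Nr,\alpha(U,U)\rangle,
\]
where $U=\nabla r/\cT$ if $\cT>0$ and $U=0$ otherwise. The model space
$M_w^m$ has the metric $dt^2+w(t)^2g_{\mathbb S^{m-1}}$. Here $w$ is
$C^1$ and piecewise $C^2$, with $w(0)=0$, $w'(0)=1$ and $w(t)>0$ for
$t>0$. We put $\eta_w=w'/w$.

\begin{definition}[{cf.\ \cite{HMP}}]\label{defConst}
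Let $0<R\le\infty$. We call $\{N^n,S^m,M_w^m\}$ a \emph{comparison
constellation} on $[0,R[$ if the following conditions hold.
\begin{enumerate}
\item[(i)] Where $0<r<R$, every two-plane containing $\nabla^Nr$ has
sectional curvature at most $-w''(r)/w(r)$.
\item[(ii)] There are continuous functions $g>0$, $h$ and $\lambda$ on
$]0,R[$ such that, at all points of $S$ with $0<r<R$,
\[
\cT\le g(r),\qquad \mathcal C\le h(r),\qquad \mathcal B\le\lambda(r).
\]
\item[(iii)] For some $\rho\in\,]0,R[$, the set
$\{x\in S\colon r(x)<\rho\}$ has a non-empty precompact component
$D_\rho$.
\end{enumerate}
\end{definition}

In \cite{HMP} it is assumed in addition that $S$ is complete, that
$\partial D_\rho$, $g$, $h$ and $\lambda$ are smooth, and that
$g\le1$. We shall not need this.

\subsection{Hessian comparison}
Our only comparison tool is the following classical theorem.

\begin{theorem}[{\cite[Theorem A]{GW}}]\label{thmHess}
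If \textup{(i)} holds, then every unit vector $e$ tangent to $N$ at a
point with $0<r<R$ satisfies
\begin{equation}\label{eqHess}
\Hess^Nr(e,e)\ge\eta_w(r)\bigl(1-\langle\nabla^Nr,e\rangle^2\bigr).
\end{equation}
\end{theorem}

The usual argument applies with the regularity of $w$ allowed here. If
$J\not\equiv0$ is a normal Jacobi field along a radial geodesic and
$J(0)=0$, then $f=\Vert J\Vert$ satisfies $f''\ge(w''/w)f$. Hence
$f'w-fw'$ is non-decreasing and starts from $0$, so that
$\Hess^Nr(J,J)=ff'\ge\eta_wf^2$. Every vector orthogonal to
$\nabla^Nr$ is a value of such a field, and
$\Hess^Nr(\nabla^Nr,\cdot)=0$.

\section{Main results}\label{secMain}

Given a comparison constellation and $p\ge2$, set
\begin{align*}
\cM(t)&=(m+p-2)\,\eta_w(t)-m\,h(t)-(p-2)\,\lambda(t),\\
\Lambda(t)&=w(t)\exp\Bigl(-\int_\rho^t
\frac{\cM(s)}{(p-1)g^2(s)}\,ds\Bigr).
\end{align*}
In \cite{HMP} the last integral starts at $1$. This changes $\Lambda$
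by a constant factor and affects none of the statements. The
hypotheses are the balance condition and the integrability condition
\begin{equation}\label{eqHyp}
\cM\ge0\ \text{ on }\,]0,R[\,,\qquad
\int_\rho^R\Lambda(t)\,dt<\infty .
\end{equation}

\begin{theorem}[{\cite[Theorem 4.1]{HMP}}]\label{thmMain}
Let $p\ge2$, and let $\{N^n,S^m,M_w^m\}$ be a comparison constellation
on $[0,\infty[$ which satisfies \eqref{eqHyp} with $R=\infty$. Then
$S^m$ is $p$-hyperbolic.
\end{theorem}

The proof also yields the quantitative result of \cite{HMP}. Denote by
$D_R$ the component of $\{x\in S\colon r(x)<R\}$ which contains
$D_\rho$.

\begin{theorem}[{\cite[Theorem 9.1]{HMP}}]\label{thmCap}
Let $p\ge2$, and let $\{N^n,S^m,M_w^m\}$ be a comparison constellation
on $[0,R[$, $R\le\infty$, which satisfies \eqref{eqHyp}. Then
\begin{equation}\label{eqCap}
\pCap(\bar D_\rho,D_R)\ge
\Biggl(\frac{\Lambda(\rho)}{\int_\rho^R\Lambda(t)\,dt}\Biggr)^{p-1}
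\int_{\partial D_\rho}\cT^{p-1}\,d\mathcal H^{m-1}.
\end{equation}
\end{theorem}

The quotient in \eqref{eqCap} is written in \cite{HMP} as the drifted
$2$-capacity of the model annulus divided by the area of its inner
boundary. The balance condition is not repeated in the statement there,
but it is used in the proof.

\section{Divergence comparison}\label{secDiv}

From now on we fix $p\ge2$ and a comparison constellation on $[0,R[$
satisfying \eqref{eqHyp}. Functions of one variable are regarded as
functions on $S$ by composition with $r$. On
$\Omega=\{x\in S\colon0<r(x)<R\}$ consider the vector fields
\[
Z=w\,\nabla r,\qquad W=\Vert Z\Vert^{p-2}Z .
\]
Both are $C^1$, because for $p>2$ the map
$z\mapsto\Vert z\Vert^{p-2}z$ is $C^1$ with zero differential at the
origin, while for $p=2$ we have $W=Z$.

\begin{lemma}\label{lemDiv}
On $\Omega$ we have
$\displaystyle\Div W\ge\frac{\cM}{g^2}\,\langle W,\nabla r\rangle$.
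\end{lemma}

\begin{proof}
Let $e$ be a unit vector tangent to $S$. By the Gauss formula and
\eqref{eqHess},
\begin{align*}
\langle\D_eZ,e\rangle
&=w'\langle\nabla r,e\rangle^2+w\Hess^Nr(e,e)
+w\,\langle\nabla^Nr,\alpha(e,e)\rangle\\
&\ge w\bigl(\eta_w+\langle\nabla^Nr,\alpha(e,e)\rangle\bigr).
\end{align*}
Taking the trace gives $\Div Z\ge mw(\eta_w-h)$. Where $Z\ne0$, taking
$e=U=Z/\Vert Z\Vert$ gives
$\langle\D_UZ,U\rangle\ge w(\eta_w-\lambda)$, and therefore
\[
\Div W=\Vert Z\Vert^{p-2}
\bigl(\Div Z+(p-2)\langle\D_UZ,U\rangle\bigr)
\ge\Vert Z\Vert^{p-2}w\,\cM .
\]
The inequality $\Div W\ge\Vert Z\Vert^{p-2}w\cM$ also holds where
$Z=0$: for $p>2$ both sides vanish, and for $p=2$ it is the trace
inequality. The lemma follows, since $\cM\ge0$ and
$\langle W,\nabla r\rangle=\Vert Z\Vert^{p-2}w\cT^2
\le\Vert Z\Vert^{p-2}wg^2$.
\end{proof}

\section{Proof of Theorem \ref{thmMain}}\label{secProof}

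By \eqref{eqHyp}, the function
\[
q(t)=\Lambda(t)\Big/\int_t^R\Lambda(s)\,ds
\]
is positive and $C^1$ on $]0,R[$.

\begin{proposition}\label{propKey}
Let $\chi\colon[0,R[\,\to[0,1]$ be smooth and vanish near $0$. If
$u\in C_0^\infty(S)$ is supported in $\{r<R\}$, then
\begin{equation}\label{eqKey}
\int_\Omega\chi'\,q^{p-1}\,\cT^p\,|u|^p\,d\mu
\le\int_S\Vert\nabla u\Vert^p\,d\mu .
\end{equation}
\end{proposition}

\begin{proof}
Put $\phi=(q/w)^{p-1}$ and $X=\phi W$. Then
\[
\Vert X\Vert=(q\cT)^{p-1},\qquad
\langle X,\nabla r\rangle=q^{p-1}\cT^p .
\]
The definitions of $q$ and $\Lambda$ give
$\phi'/\phi=(p-1)q-\cM/g^2$, so by Lemma~\ref{lemDiv}
\begin{equation}\label{eqRic}
\Div X\ge\Bigl(\frac{\cM}{g^2}+\frac{\phi'}{\phi}\Bigr)
\langle X,\nabla r\rangle=(p-1)(q\cT)^p .
\end{equation}
Young's inequality $pa^{p-1}b\le(p-1)a^p+b^p$, with $a=|u|q\cT$ and
$b=\Vert\nabla u\Vert$, now yields
\[
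\Div\bigl(|u|^pX\bigr)\ge(p-1)a^p-pa^{p-1}b\ge-\Vert\nabla u\Vert^p .
\]
The field $\chi|u|^pX$ is $C^1$ and has compact support in $\Omega$.
Hence
\[
0=\int_\Omega\Div\bigl(\chi|u|^pX\bigr)\,d\mu
\ge\int_\Omega\chi'|u|^p\langle X,\nabla r\rangle\,d\mu
-\int_\Omega\chi\Vert\nabla u\Vert^p\,d\mu ,
\]
and \eqref{eqKey} follows from $\chi\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
The function $r$ is not constant on $S$, since otherwise $S=D_\rho$
would be compact. As $S$ is connected, the smooth function $r^2$ has a
non-critical point, and at this point $r>0$ and $\cT>0$. Let
$K\subset\Omega$ be a compact neighbourhood of it. In
Proposition~\ref{propKey} take $R=\infty$ and a non-decreasing $\chi$
with $\chi'>0$ on $r(K)$. Applying \eqref{eqKey} to all
$u\in C_0^\infty(S)$ with $u\ge1$ on $K$, we obtain
\[
\pCap(K,S)\ge\int_K\chi'\,q^{p-1}\,\cT^p\,d\mu>0 .\qedhere
\]
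\end{proof}

\begin{remark}\label{remBarrier}
With $G(t)=\int_t^R\Lambda(s)\,ds$ we have
$X=-G^{1-p}\Vert\nabla G\Vert^{p-2}\nabla G$. Thus \eqref{eqRic}
expresses that $G(r)$ is $p$-superharmonic in $\Omega$. Up to an affine
change, $G(r)$ is the comparison function of \cite{HMP}. The factor
$\chi$ allows us to use it without extending it across the pole.
\end{remark}

\section{$p$-capacity bounds}\label{secCap}

It remains to concentrate $\chi'$ at $\rho$ in \eqref{eqKey}.

\begin{proof}[Proof of Theorem \ref{thmCap}]
Let $u\in C_0^\infty(D_R)$ satisfy $u\ge1$ on $\bar D_\rho$. Let
$\zeta$ be a smooth function with $0\le\zeta\le1$ and compact support
in the open set $\Omega_+=\{x\in\Omega\colon\cT(x)>0\}$. Since $r$ is a
submersion on $\Omega_+$, the function
\[
\Phi(t)=q(t)^{p-1}\int_{\{r=t\}}\zeta\,|u|^p\,\cT^{p-1}\,
d\mathcal H^{m-1}
\]
is continuous on $]0,R[$. For non-decreasing $\chi$, the co-area
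formula and \eqref{eqKey} give
\[
\int_0^R\chi'(t)\,\Phi(t)\,dt\le\int_S\Vert\nabla u\Vert^p\,d\mu .
\]
Letting $\chi'$ run through an approximate identity at $\rho$, we get
$\Phi(\rho)\le\int_S\Vert\nabla u\Vert^p\,d\mu$. Now let $\zeta$
increase to $1$ on $\Omega_+$. On $\partial D_\rho$ we have $r=\rho$
and $u\ge1$, and points where $\cT=0$ contribute nothing. By monotone
convergence,
\[
q(\rho)^{p-1}\int_{\partial D_\rho}\cT^{p-1}\,d\mathcal H^{m-1}
\le\int_{D_R}\Vert\nabla u\Vert^p\,d\mu .
\]
Taking the infimum over $u$ gives \eqref{eqCap}.
\end{proof}

\end{document}
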